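\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{Rq}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\uu}{\mathfrak u}
\newcommand{\mm}{\mathfrak m}
\newcommand{\NN}{\mathcal N}

\title{Irreducible components of the null fibre of the moment map of a symplectic module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $E$ be a symplectic module of a connected reductive group $G$. Its null fibre
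consists of the unstable vectors at which the moment map vanishes. Lusztig's
nilpotent variety of a quiver and the nilpotent commuting variety of a symmetric
Lie algebra are examples. We prove that the null fibre is Lagrangian whenever the
connected centre of $G$ fixes no nonzero vector. For $G$ simple of rank at least two
and all but finitely many irreducible modules $V$, we prove that the null fibre of
$V\oplus V^*$ is equidimensional if and only if $V$ has no zero weight, and we
determine the dimensions of its components.
\end{abstract}

\section*{Introduction}

Let $G$ be a connected reductive group over $\C$, with Lie algebra $\g$, maximal
torus $T$ and connected centre $Z(G)^\circ$. Let $(E,\omega)$ be a symplectic
$G$-module of dimension $2m$. Its moment map $\mu:E\to\g^*$ is given by
$\langle\mu(v),\xi\rangle=\frac12\omega(\xi v,v)$. We study the \emph{null fibre}
\[
\NN=\NN_G(E)=\{v\in E\mid \mu(v)=0,\ 0\in\overline{G.v}\},
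\]
which is the fibre over the origin of the map $\mu^{-1}(0)\to\mu^{-1}(0)/\!\!/G$.
The main case is $E=V\oplus V^*$ for a $G$-module $V$.

The variety $\NN$ is isotropic (see \cite{TZ,HSS}), so its components have
dimension at most $m$. We call it \emph{Lagrangian} if they all have dimension $m$.
G.~Lusztig \cite{Lu} proved this when $V$ is the representation space of a quiver
without loops. For quivers with loops, T.~Bozec \cite{Bo} obtained a Lagrangian by
enlarging $\NN$. For $V=\g$ semisimple, $\NN$ is the nilpotent commuting variety.
It is Lagrangian by the work of V.~Baranovsky \cite{Ba} in type A and of
A.~Premet \cite{Pr} in general. M.~Bulois \cite{Bu} conjectured the same for the
isotropy module of a symmetric pair, and proved it in many cases.

These proofs rest either on the simple submodules of a quiver representation or on
the finiteness of the set of nilpotent orbits. A general module offers neither.
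Our purpose is to study the components of $\NN$ without such structure. The first
result extends Lusztig's theorem to all reductive groups.

\begin{mainthm}\label{A}
If $Z(G)^\circ$ fixes no nonzero vector of $E$, then $\NN_G(E)$ is Lagrangian.
\end{mainthm}

The hypothesis holds for quivers without loops, for Hermitian symmetric pairs, and
for $V\oplus V^*$ whenever $G$ contains the scalar transformations of $V$. In
general the zero weight has to be taken into account. Put $2d=\dim E^T$ and
consider the property
\begin{itemize}
\item[(P)] every irreducible component of $\NN_G(E)$ has dimension at least $m-d$.
\end{itemize}
When $d=0$, it says that $\NN$ is Lagrangian. Suppose that $G$ is semisimple, with
root lattice $Q$, and fix a Weyl-invariant norm on weights. We say that $E$ is
\emph{$R$-wide} if, for each weight $\beta$ of $E$, all elements of $\beta+Q$ of
norm at most $R$ are weights of $E$.

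\begin{mainthm}\label{B}
Let $G$ be semisimple.
\begin{itemize}
\item[(a)] There is a constant $R$ such that every $R$-wide symplectic $G$-module
satisfies \textup{(P)}.
\item[(b)] For every symplectic $G$-module $E$ and every $k\geqslant\dim G$, the
module $E^{\oplus k}$ satisfies \textup{(P)}.
\end{itemize}
\end{mainthm}

The bound $m-d$ is sharp, and this leads to a criterion for equidimensionality.

\begin{mainthm}\label{C}
Let $G$ be simple of rank at least $2$. For all but finitely many irreducible
$G$-modules $V$, the following holds for $\NN=\NN_G(V\oplus V^*)$.
\begin{itemize}
\item[(a)] If $V^T=0$, then $\NN$ is Lagrangian.
\item[(b)] If $V^T\neq0$, the components of $\NN$ have dimension
$\dim V-\dim V^T$ or $\dim V-\dim V^T+1$, and both values occur.
\end{itemize}
In particular, $\NN$ is equidimensional if and only if $V$ has no zero weight.
\end{mainthm}

Thus Premet's theorem describes an exceptional phenomenon among the irreducible
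modules with a zero weight.

Section~1 contains the general tools. They come from the instability theory of
G.~Kempf and W.~Hesselink \cite{Ke,He}, whose strata were used on cotangent
representations by K.~McGerty and T.~Nevins \cite{MN}. We show that the Hesselink
strata cut $\NN$ into smooth pieces of explicit dimension, and we induce
components from Levi subgroups.

Section~2 reduces (P) to semisimple groups and proves Theorem~\ref{A}. The argument
follows the pattern of Lusztig's induction, with Kempf's flag in place of an
isotypic submodule.

A semisimple group has no character from which to build such a flag. In Section~3
we use the characters of a Levi subgroup adapted to the vector, and we control the
remaining directions by a dimension estimate. This proves Theorem~\ref{B}.
Finiteness statements of this kind were obtained for the whole of $\mu^{-1}(0)$ by
H.-C.~Herbig, G.~Schwarz and C.~Seaton \cite{HS,HSS}. Section~4 treats the zero
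weight and proves Theorem~\ref{C}.

\section{Generalities}

Let $\Phi\supset\Phi^+$ be the roots and the positive roots, and let $B$ be the
corresponding Borel subgroup. All cocharacters are taken with rational
coefficients. We fix a Weyl-invariant rational scalar product on the cocharacters
of $T$. It defines a conjugation-invariant norm on the cocharacters of $G$.

A cocharacter $\sigma$ grades $E$ and $\g$. We write $E^{\sigma>0}$,
$E^{\sigma\geqslant0}$, $\g^{0<\sigma<2}$, and so on, for the corresponding sums of
graded pieces, and $E^\sigma$ for the piece of degree $0$. Let
$P(\sigma)=L(\sigma)U(\sigma)$ be the parabolic subgroup with Lie algebra
$\g^{\sigma\geqslant0}$. We have
\begin{equation}\label{dmu}
(E^{\sigma\geqslant0})^\perp=E^{\sigma>0},\qquad
\langle d\mu_v(u),\xi\rangle=\omega(\xi v,u).
\end{equation}

A cocharacter $\chi$ of $T$ is \emph{generic} if no root and no nonzero weight of
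$E$ vanishes on it. In that case $\dim E^{\chi>0}=m-d$. A vector $v$ is
\emph{unstable} if $0\in\overline{G.v}$. By the Hilbert--Mumford criterion, the set
of unstable vectors is the union of the closed sets $G.E^{\chi>0}$, with $\chi$
generic and dominant. There are finitely many such sets. We put
\[
Y_\chi=E^{\chi>0}\cap\mu^{-1}(0).
\]

Property (P) is equivalent to the inequality $\dim_v\NN\geqslant m-d$ for all
$v\in\NN$. We will check it in this form, replacing $v$ by a conjugate when
convenient. We first recall the upper bound.

\begin{lm}\label{iso}
The variety $\NN$ is isotropic. In particular $\dim\NN\leqslant m$.
\end{lm}
\begin{proof}
Each component of $\NN$ is dominated by $G\times Y$, for some smooth locally closed
subvariety $Y$ of some $Y_\chi$. By generic smoothness, it suffices to show that
$\g v+T_vY$ is isotropic for $v\in Y$. The space $T_vY$ is isotropic because it
lies in $E^{\chi>0}$. Both $\g v$ and $T_vY$ lie in $\ker d\mu_v$, which equals
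$(\g v)^\perp$ by \eqref{dmu}.
\end{proof}

\subsection{Optimal cocharacters}

In this subsection $H$ is any connected reductive group acting linearly on $E$,
with a norm on its cocharacters as above. For $v\in E^{\sigma\geqslant0}$, we write
$v_0$ for the component of $v$ in $E^\sigma$.

\begin{lm}\label{commute}
Suppose that $v\in E^{\sigma\geqslant0}$ lies in $E^{\tau\geqslant0}$ (resp.\
$E^{\tau>0}$). Then some conjugate $\tau'$ of $\tau$ commutes with $\sigma$ and
satisfies $v_0\in E^{\tau'\geqslant0}$ (resp.\ $E^{\tau'>0}$). In particular, if
$v$ is unstable for $H$, then $v_0$ is unstable for $L(\sigma)$.
\end{lm}
\begin{proof}
The group $P(\sigma)\cap P(\tau)$ contains a maximal torus of $H$. Choose
$a\in U(\sigma)$ and $b\in U(\tau)$ such that $a\sigma a^{-1}$ and $b\tau b^{-1}$
are cocharacters of this torus. Then $\tau'=a^{-1}b\tau b^{-1}a$ commutes with
$\sigma$. The space $E^{\tau'\geqslant0}=a^{-1}E^{\tau\geqslant0}$ is graded by
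$\sigma$ and contains $a^{-1}v$. Hence it contains $(a^{-1}v)_0=v_0$. The strict
case is identical.
\end{proof}

The next lemma is a standard consequence of Kempf's theorem. We include the proof
because its last assertion is used throughout.

\begin{lm}\label{kempf}
Let $\theta$ be a character of $H$ and let $v\in E$. Let $\Sigma$ be the set of
nonzero cocharacters $\sigma$ with $v\in E^{\sigma\geqslant0}$, and assume that
$\theta$ is positive on some element of $\Sigma$. Then
$\theta(\sigma)/\|\sigma\|$ attains a maximum on $\Sigma$. If $\sigma$ realises it,
no nonzero $\xi\in\h^{\sigma<0}$ satisfies $\xi v\in E^{\sigma\geqslant0}$.
\end{lm}
\begin{proof}
Apply \cite[Theorem~3.4]{Ke} to the vector $(v,1)\in E\oplus\C_\theta$ and the
closed subset $E\times\{0\}$. It shows that the maximum exists and that $P(\sigma)$
is the same for all maximising $\sigma$. Consequently $P(\sigma)$ contains the
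stabiliser of $v$.

We claim that $\sigma$ is also maximising for $v_0$. Let $\tau\neq0$ satisfy
$v_0\in E^{\tau\geqslant0}$. By Lemma~\ref{commute} applied to $v_0$, we may assume
that $\tau$ commutes with $\sigma$. Then $\sigma+s\tau\in\Sigma$ for small rational
$s>0$. Differentiating at $s=0$ and using the maximality of $\sigma$, we get
\[
\theta(\tau)\|\sigma\|^2\leqslant\theta(\sigma)(\sigma,\tau)
\leqslant\theta(\sigma)\|\sigma\|\,\|\tau\|.
\]
This proves the claim. So the stabiliser of $v_0$ also lies in $P(\sigma)$. If a
nonzero $\xi\in\h^{\sigma<0}$ satisfied $\xi v\in E^{\sigma\geqslant0}$, its
component of lowest degree would kill $v_0$, which is impossible.
\end{proof}

\subsection{Parametrisation by strata}

We use the Hesselink stratification in the following form \cite{He},
\cite[\S\S12--13]{Ki}. There are finitely many dominant cocharacters $\lambda$, each
with an $L(\lambda)$-stable open subset $E_\lambda^\circ$ of $E^{\lambda=1}$, such
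that the map
\begin{equation}\label{strata}
G\times^{P(\lambda)}(E_\lambda^\circ+E^{\lambda>1})\longrightarrow E
\end{equation}
is an isomorphism onto a locally closed subvariety $S_\lambda$. The $S_\lambda$
partition the set of nonzero unstable vectors.

\begin{defi}
The \emph{defect} of $\lambda$ is
$\delta(\lambda)=\frac12\dim E^{-1<\lambda<1}-\dim\g^{0<\lambda<2}$.
\end{defi}

\begin{prop}\label{smooth}
If $S_\lambda\cap\mu^{-1}(0)$ is nonempty, it is smooth of pure dimension
$m-\delta(\lambda)$.
\end{prop}
\begin{proof}
For $v\in E^{\lambda\geqslant1}$, the form $\mu(v)$ vanishes on $\g^{\lambda>-2}$.
So $\mu$ restricts to a map $E^{\lambda\geqslant1}\to(\g^{\lambda\leqslant-2})^*$.
We show that it is a submersion at every point $v=v_1+v'$ with
$v_1\in E^\circ_\lambda$ and $v'\in E^{\lambda>1}$.

Otherwise, by \eqref{dmu}, some nonzero $\xi\in\g^{\lambda\leqslant-2}$ satisfies
$\xi v\in(E^{\lambda\geqslant1})^\perp=E^{\lambda>-1}$. The lowest component of
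$\xi$ then kills $v_1$. This contradicts the injectivity of the differential of
\eqref{strata} at $v_1$. The intersection is therefore smooth, of dimension
\[
\dim\g^{\lambda>0}+\dim E^{\lambda\geqslant1}-\dim\g^{\lambda\geqslant2}
=m-\delta(\lambda).\qedhere
\]
\end{proof}

\begin{cor}\label{param}
Assume that $\NN\neq\{0\}$. Each irreducible component of $\NN$ is the closure of a
connected component of some $S_\lambda\cap\mu^{-1}(0)$. The components of dimension
$m$ correspond bijectively to the connected components of those
$S_\lambda\cap\mu^{-1}(0)$ for which $\delta(\lambda)=0$.
\end{cor}
\begin{proof}
The cone $\NN$ is the finite union of these smooth pieces and of $\{0\}$. Apply
Proposition~\ref{smooth} and Lemma~\ref{iso}.
\end{proof}

\subsection{Induction from a Levi subgroup}\label{secind}

Let $\sigma$ be a cocharacter of $T$. Write $L=L(\sigma)$, $U=U(\sigma)$ and
$\uu^-=\g^{\sigma<0}$. The space $E^\sigma$ is a symplectic $L$-module, say of
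dimension $2m_0$, and it contains $E^T$. If $v\in\NN\cap E^{\sigma\geqslant0}$, then
$v_0\in\NN_L(E^\sigma)$ by Lemma~\ref{commute}. For an irreducible component $X$ of
$\NN_L(E^\sigma)$, put
\[
Y(X)=\{u\in E^{\sigma\geqslant0}\mid u_0\in X,\ \mu(u)=0\}.
\]

\begin{lm}\label{ind}
Write $\dim X=m_0-e$ and let $Y'$ be an irreducible component of $Y(X)$.
\begin{itemize}
\item[(a)] We have $Y'\subset\NN$ and $\dim Y'\geqslant m-e-\dim U$.
\item[(b)] Suppose that some $u\in Y'$ satisfies
\begin{equation}\label{star}
\xi u\notin E^{\sigma\geqslant0}\quad\text{for all }\xi\in\uu^-\setminus\{0\}.
\end{equation}
Then $\dim_v\NN\geqslant m-e$ for every $v\in Y'$.
\end{itemize}
\end{lm}
\begin{proof}
(a) If $u\in Y(X)$, then $\overline{G.u}$ contains $u_0$, and hence $0$. The
irreducible variety $X+E^{\sigma>0}$ has dimension $m-e$. At each of its points,
$\mu$ vanishes on $\g^{\sigma>0}$ for reasons of degree, and on $\g^\sigma$ because
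$\mu$ vanishes there on $X$. So $Y(X)$ is defined in it by $\dim U$ equations.

(b) Let $U^-=\exp\uu^-$. By \eqref{star}, the action map
$U^-\times E^{\sigma\geqslant0}\to E$ has injective differential at $(1,u)$. Hence
$U^-.Y'$ has dimension $\dim U+\dim Y'\geqslant m-e$. It is an irreducible subset of
$\NN$ which contains $Y'$.
\end{proof}

\section{Reduction to the semisimple case}

For a Levi subgroup $M\supset T$ of $G$, possibly $G$ itself, let $M'$ be its
derived group and put
\[
E[M]=E^{Z(M)^\circ}.
\]
This is a symplectic $M'$-module. It is the sum of the weight spaces of $E$ whose
weights lie in the span of the roots of $M$. Its zero weight space is $E^T$.

\begin{thm}\label{red}
If $(M',E[M])$ satisfies \textup{(P)} for every Levi subgroup $M\supset T$, then
$(G,E)$ satisfies \textup{(P)}.
\end{thm}
\begin{proof}
We use induction on $\dim G+\dim E$. If a nontrivial central torus acts trivially,
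we divide by it and apply the induction hypothesis. If $G$ is semisimple, the
assertion is the hypothesis for $M=G$. So we may assume that $G$ has a nontrivial
character $\theta$, and that no nonzero central cocharacter acts trivially on $E$.

Let $v\in\NN$. After conjugation, the cocharacters $\chi$ of $T$ with
$v\in E^{\chi>0}$ form a nonempty open cone. Thus $\theta(\chi)\neq0$ for one of
them. Inverting $\theta$ if necessary, we may apply Lemma~\ref{kempf} with $H=G$.
After a further conjugation, we obtain a nonzero cocharacter $\sigma$ of $T$ such
that $v\in E^{\sigma\geqslant0}$ and $v$ satisfies \eqref{star}.

Either $L=L(\sigma)$ is smaller than $G$, or $\sigma$ is central and $E^\sigma$ is
smaller than $E$. For a Levi subgroup $M$ of $L$ we have $E^\sigma[M]=E[M]$, because
$\sigma$ is central in $M$. By induction, $(L,E^\sigma)$ satisfies (P). Hence $v_0$
lies on a component $X$ of $\NN_L(E^\sigma)$ of dimension at least $m_0-d$. Apply
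Lemma~\ref{ind}(b), with $u=v$, to a component of $Y(X)$ through $v$. It gives
$\dim_v\NN\geqslant m-d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We have $Z(G)^\circ\subset Z(M)^\circ\subset T$ for every $M$. So all the modules
$E[M]$ are zero, and $d=0$. Apply Theorem~\ref{red} and Lemma~\ref{iso}.
\end{proof}

For a quiver without loops, the centre of $\prod_i\mathrm{GL}(n_i)$ acts with
nonzero weights on all arrows, and we recover Lusztig's theorem. Here are two other
consequences.

\begin{cor}\label{herm}
Let $\kk\oplus\pp$ be a Hermitian symmetric semisimple Lie algebra. The variety of
commuting pairs of nilpotent elements of $\pp$ has pure dimension $\dim\pp$.
\end{cor}
\begin{proof}
Let $K$ be the connected group with Lie algebra $\kk$ and take $E=\pp\oplus\pp$. The
moment map is the bracket, and $Z(K)^\circ$ fixes no nonzero vector. The two entries
of an unstable pair are nilpotent.

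Conversely, let $x,y\in\pp$ be commuting nilpotent elements. Take a normal
$\mathfrak{sl}_2$-triple $(x,h,f)$. Then $y=y_0+y_+$, where $y_+$ has positive
$h$-weights and $y_0$ is nilpotent in the centraliser of the triple
\cite[\S1.2]{Bu}. Take a normal triple $(y_0,h_0,f_0)$ in this centraliser. (The
triple attached to $0$ is zero.) For small $s>0$, the element $h+sh_0\in\kk$ has
only positive weights on $x$ and $y$. So the variety is $\NN_K(E)$, and
Theorem~\ref{A} applies.
\end{proof}

This gives a uniform proof in the Hermitian cases of \cite{Bu}. It includes type CI
in every rank, which is treated there up to rank $7$.

\begin{cor}
Let $V$ be any $G$-module and let $\C^*$ act on $V$ by scalars. There are finitely
many closed irreducible $G$-stable cones in $V$ whose conormal varieties are the
components of $\NN_{G\times\C^*}(V\oplus V^*)$. Projective duality is a bijection
from these cones to the ones attached to $V^*$.
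\end{cor}
\begin{proof}
By Theorem~\ref{A} the components are Lagrangian. They are stable under the separate
scalings of $V$ and $V^*$. Hence each is the conormal variety of its projection to
$V$, and also of its projection to $V^*$.
\end{proof}

Thus a part of Pyasetskii's duality \cite{Py}, which concerns modules with finitely
many orbits, survives for every module.

\section{The semisimple case}

From now on $G$ is semisimple.

\subsection{Rank one and multiples}

\begin{lm}\label{rk1}
Let $G$ have rank one, and let $\chi$ be a positive cocharacter. If
$Y_\chi\neq\{0\}$, then $\dim G.Y'=\dim Y'+1$ for every component $Y'$ of $Y_\chi$.
Property \textup{(P)} holds unless $E$ is the sum of $\C^2$ and a trivial module.
\end{lm}
\begin{proof}
Two distinct Borel subgroups are opposite, so two distinct translates of
$E^{\chi>0}$ meet only in $0$. The components of $Y_\chi$ are $B$-stable cones, and
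the first assertion follows. Now $Y_\chi$ is defined by one equation in
$E^{\chi>0}$, which has dimension $m-d$. So (P) holds if $Y_\chi\neq\{0\}$, and also
if $m=d$. In the remaining case $m-d=1$, and the nontrivial part of the symplectic
module $E$ is $\C^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}\textup{(b)}]
Assume that $G\neq1$. Rename the module $E^{\oplus k}$ as $E$, and let
$v\in Y_\chi$ with $\chi$ generic and dominant. Let $P\supset B$ be the stabiliser
of $F=E^{\chi>0}$, and let $\uu^-$ be the nilradical of the opposite parabolic
subalgebra. Put $n=\dim\uu^-$.

As $F$ is isotropic and $P$-stable, $\mu(F)$ vanishes on the Lie algebra of $P$. So
a component $Y'$ of $Y_\chi$ through $v$ has dimension at least $m-d-n$.

For nonzero $\xi\in\uu^-$, the map $F\to E/F$ induced by $\xi$ is nonzero. It is a
sum of $k$ copies of one map, so its rank is at least $k$. The vectors $u\in F$ with
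$\xi u\in F$ for some such $\xi$ therefore form a set of dimension at most
$m-d-k+n$. Since $k>2n$, some $u\in Y'$ lies outside this set. The map
$\exp(\uu^-)\times F\to E$ has injective differential at $(1,u)$. Hence
$\dim G.Y'\geqslant\dim Y'+n\geqslant m-d$.
\end{proof}

\subsection{Wide modules}

Assume that $G$ has rank at least $2$. A Levi subgroup is \emph{standard} if its
root system $\Phi_M$ is generated by simple roots. We write $\mm$ for its Lie
algebra, and we keep the notation of \S\ref{secind}. The next lemma shows that, in
a wide module, condition \eqref{star} holds generically for all $\xi$ outside $\mm$.

\begin{lm}\label{generic}
For each $\varepsilon>0$ there is a constant $R$ with the following property. Let
$E\neq0$ be $R$-wide, let $M$ be a standard Levi subgroup, and let $\sigma\neq0$ be
a cocharacter of $T$ such that
\begin{equation}\label{gap}
\alpha(\sigma)\geqslant\varepsilon\|\sigma\|\qquad\text{for all }
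\alpha\in\Phi^+\setminus\Phi_M .
\end{equation}
Let $X$ be a component of $\NN_L(E^\sigma)$ with $\dim X\geqslant m_0-d$. Then every
component $Y'$ of $Y(X)$ has a dense open subset of points $u$ such that
$\xi u\notin E^{\sigma\geqslant0}$ for all $\xi\in\uu^-\setminus\mm$.
\end{lm}
\begin{proof}
Put $N=\dim G+1$. There is a generic $\tau$ with $X\subset L.(E^\sigma)^{\tau>0}$.
Set
\[
F=E^{\sigma>0}\oplus(E^\sigma)^{\tau>0}.
\]
Then $Y'\subset L.F$. For each nonzero weight $\beta$, the space $F$ contains
exactly one of the weight spaces $E_\beta$ and $E_{-\beta}$. In particular
$\dim F=m-d$. For $\xi\in\g$, let $r(\xi)$ be the rank of the map
$F\to E/E^{\sigma\geqslant0}$ induced by $\xi$.

We first show that $r(e_{-\alpha})\geqslant N$ for $\alpha\in\Phi^+\setminus\Phi_M$,
where $e_{-\alpha}$ is a root vector. Let $\beta_0$ be a weight of $E$. As the rank
of $G$ is at least $2$, we can choose $2N+1$ elements of $\beta_0+Q$ which are
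distinct modulo $\Z\alpha$. There are finitely many roots and cosets, so their norms
can be bounded in terms of $G$ alone. Add a multiple of $\alpha$ to each of them to
obtain an element $\beta$ with
\[
0\leqslant\beta(\sigma)<\alpha(\sigma).
\]
By \eqref{gap}, the norms of these elements are bounded in terms of $G$ and
$\varepsilon$. The set of weights of $E$ is symmetric. So, for $R$ large, all the
$\pm\beta$ and $\pm\beta-\alpha$ are weights.

If $\beta(\sigma)>0$, put $\gamma=\beta$. If $\beta(\sigma)=0$ and $\beta\neq0$, let
$\gamma$ be the one of $\pm\beta$ whose weight space lies in $F$. This gives at
least $N$ distinct weights $\gamma$ with $E_\gamma\subset F$ and
$(\gamma-\alpha)(\sigma)<0$. By the theory of $\mathfrak{sl}_2$-modules, the map
$e_{-\alpha}:E_\gamma\to E_{\gamma-\alpha}$ is injective or surjective. Both spaces
are nonzero, so the map is nonzero. Hence $r(e_{-\alpha})\geqslant N$.

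Now let $\xi\in\uu^-\setminus\mm$. Take a central cocharacter of $M$ which is
positive on $\Phi^+\setminus\Phi_M$, and perturb it generically. Under it, the line
$\C\xi$ tends to a line $\C e_{-\alpha}$ with $\alpha\in\Phi^+\setminus\Phi_M$. The
function $r$ is $T$-invariant and lower semicontinuous, so $r(\xi)\geqslant N$.

Let $D$ be the set of $u\in F$ such that $\xi u\in E^{\sigma\geqslant0}$ for some
$\xi\in\uu^-\setminus\mm$. We have shown that $\dim D\leqslant m-d-N+\dim U$. By
\eqref{gap} we have $L\subset M$, so $\uu^-\setminus\mm$ is $L$-stable. The points
of $Y'$ at which the conclusion fails therefore lie in $L.D$. Finally,
Lemma~\ref{ind}(a) gives
\[
\dim L.D\leqslant m-d-N+\dim U+\dim L<m-d-\dim U\leqslant\dim Y'.\qedhere
\]
\end{proof}

It remains to choose $M$ and $\sigma$ so that the directions inside $\mm$ are also
controlled.

\begin{lm}\label{levi}
There is $\varepsilon>0$, depending only on $G$, with the following property. Every
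unstable vector has a conjugate $v$ for which there are a proper standard Levi
subgroup $M$ and a cocharacter $\sigma\neq0$ of $T$ such that:
\begin{itemize}
\item[(i)] $v\in E^{\sigma\geqslant0}$ and \eqref{gap} holds;
\item[(ii)] no nonzero $\xi\in\uu^-\cap\mm$ satisfies
$\xi v\in E^{\sigma\geqslant0}$.
\end{itemize}
\end{lm}
\begin{proof}
Given a standard Levi subgroup $M$, we decompose a real cocharacter of $T$
orthogonally as $\chi=\zeta+\eta$, with $\zeta$ central in $M$ and $\eta$ in the
span of the coroots of $M$. We claim that, for a suitable $\varepsilon>0$, every
dominant $\chi\neq0$ admits a proper $M$ such that
\begin{equation}\label{cover}
\alpha(\zeta+\eta')\geqslant\varepsilon\|\chi\|
\end{equation}
for all $\alpha\in\Phi^+\setminus\Phi_M$ and all $\eta'$ in the span of the coroots
of $M$ with $\|\eta'\|\leqslant\|\eta\|$. Indeed, near a dominant unit vector
$\chi_0$, this holds for some $\varepsilon$ with $M$ the centraliser of $\chi_0$.
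The claim follows by compactness. Note that \eqref{cover} forces $\zeta\neq0$.

Conjugate the given vector into $E^{\chi>0}$, with $\chi\neq0$ rational and
dominant, and choose $M$ as in the claim. Let $H=M'\times\C^*$, where $\C^*$ acts
through a positive integral multiple of $\zeta$. The map $H\to G$ has finite kernel,
and we pull back the norm along it. Let $\theta$ be the projection of $H$ to $\C^*$.

The cocharacter $\chi$ shows that Lemma~\ref{kempf} applies. Scale a maximising
cocharacter so that it has the form $\sigma=\zeta+\eta'$, with $\eta'$ a cocharacter
of $M'$. After conjugating by $M'$, we may assume that $\sigma$ is a cocharacter of
$T$. Maximality gives $\|\sigma\|\leqslant\|\chi\|$, that is,
$\|\eta'\|\leqslant\|\eta\|$. So (i) follows from \eqref{cover}, and (ii) is the
last assertion of Lemma~\ref{kempf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}\textup{(a)}]
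We use induction on the rank. The case of rank $0$ is trivial. The case of rank $1$
follows from Lemma~\ref{rk1}, since the exception there is not $R$-wide for large
$R$. Let the rank be at least $2$, and let $E\neq0$ be $R$-wide.

For every Levi subgroup $M_1\supset T$, the $M_1'$-module $E[M_1]$ is again
$R$-wide. There are finitely many such subgroups. So, for $R$ large, the induction
hypothesis gives (P) for $(M_1',E[M_1])$ whenever $M_1\neq G$. We also take $R$
large enough for Lemma~\ref{generic}, with the $\varepsilon$ of Lemma~\ref{levi}.

Let $v\in\NN$, and choose $M$ and $\sigma$ by Lemma~\ref{levi}. Then
$L\subset M\neq G$, so $(L,E^\sigma)$ satisfies (P) by Theorem~\ref{red}. Thus $v_0$
lies on a component $X$ of $\NN_L(E^\sigma)$ of dimension at least $m_0-d$. Let $Y'$
be a component of $Y(X)$ through $v$.

Condition (ii) of Lemma~\ref{levi} is open and holds at $v$, so it holds on a dense
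open subset of $Y'$. This subset meets the one given by Lemma~\ref{generic}, and a
common point satisfies \eqref{star}. Lemma~\ref{ind}(b) now gives
$\dim_v\NN\geqslant m-d$.
\end{proof}

\section{Modules with a zero weight}

In this section $G$ is semisimple of rank at least $2$. The module $E$ is nonzero
and $R$-wide, and all its weights lie in $Q$. So every element of $Q$ of norm at
most $R$ is a weight of $E$, and $d>0$. We take $R$ large in terms of $G$; in
particular (P) holds. We write $U_0$ for the unipotent radical of $B$.

\begin{prop}\label{upper}
Every component of $\NN$ has dimension $m-d$ or $m-d+1$.
\end{prop}
\begin{proof}
By (P), we have $\NN\neq\{0\}$. By Corollary~\ref{param}, a component has dimension
$m-\delta(\lambda)$ for some $\lambda$, and $\delta(\lambda)\leqslant d$. As
$E^T\subset E^{-1<\lambda<1}$, it is enough to prove that
$\dim\g^{0<\lambda<2}\leqslant1$.

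Suppose that two distinct roots $\alpha,\alpha'$ take values in $(0,2)$ on
$\lambda$. They are linearly independent. Put $K=4|\Phi|+8$. The $(K+1)^2$ elements
$a\alpha+b\alpha'$, with integers $0\leqslant a,b\leqslant K$, take values in
$[0,4K)$ on $\lambda$. More than $K/4$ of them take their values in a single
interval $[i,i+1)$. Taking differences, we find more than $|\Phi|$ nonzero elements
$\beta\in Q$ with $|\beta(\lambda)|<1$. Their norms are bounded in terms of $G$, so
they are weights of $E$. Hence
\[
\delta(\lambda)>d+\tfrac12|\Phi|-\dim\g^{0<\lambda<2}\geqslant d,
\]
which is a contradiction.
\end{proof}

\begin{prop}\label{big}
Some component of $\NN$ has dimension $m-d+1$.
\end{prop}
\begin{proof}
Let $\alpha$ be a simple root, and let $M$ be the Levi subgroup with roots
$\pm\alpha$. Choose $\sigma$ in $\ker\alpha$, close to the sum of the other
fundamental coweights. We may assume that no weight of $E$ outside $\Z\alpha$
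vanishes on $\sigma$. Then $L=M$, and \eqref{gap} holds with an $\varepsilon$
depending only on $G$.

We have $E^\sigma=\bigoplus_{n\in\Z}E_{n\alpha}$, and $Z(L)^\circ$ acts trivially on
this space. All weights of $\alpha^\vee$ on it are even. Therefore the moment map of
$L$ vanishes on the nonzero space $(E^\sigma)^{\alpha^\vee>0}$. By Lemma~\ref{rk1},
the variety $X=\NN_L(E^\sigma)$ is irreducible of dimension $m_0-d+1$.

Here $\uu^-\cap\mm=0$. So Lemma~\ref{generic} provides a point satisfying
\eqref{star} on every component of $Y(X)$. By Lemma~\ref{ind}(b), we get
$\dim\NN\geqslant m-d+1$. Proposition~\ref{upper} gives equality.
\end{proof}

\begin{prop}\label{small}
Some component of $\NN$ has dimension $m-d$.
\end{prop}
\begin{proof}
Write $\bar\chi=\chi/\|\chi\|$. Fix a strictly dominant unit vector $c$. Choose
$\kappa\in(0,1)$ and $\varepsilon>0$ such that all positive roots are at least
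$\varepsilon$ on the unit vectors within $2\kappa$ of $c$. Let $\chi$ be generic,
with $\|\bar\chi-c\|<\kappa$. Call a generic $\chi'$ \emph{far} if
$\|\bar\chi'-\bar\chi\|\geqslant\kappa$.

Let $\chi'$ be far, and let $y$ be the unit vector in the direction of
$\bar\chi-\bar\chi'$. Then $(y,\bar\chi)\geqslant\kappa/2$ and
$(y,\bar\chi')\leqslant-\kappa/2$. Identify weights with cocharacters by the scalar
product. The ball with centre $Ry/2$ and radius $\kappa R/5$ then consists of
elements $\beta$ with $\|\beta\|\leqslant R$ and $\beta(\chi)>0>\beta(\chi')$. For
$R$ large it contains more than $\dim G$ points of $Q$. So
$E^{\chi>0}\cap E^{\chi'>0}$ has codimension greater than $\dim G$ in $E^{\chi>0}$.

There are finitely many such intersections, and their $B$-saturations have dimension
less than $m-d-\dim U_0$. On the other hand,
$\dim Y_\chi\geqslant m-d-\dim U_0$. Choose $u\in Y_\chi$ outside all these
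saturations.

Let $C$ be a component of $\NN$ through $u$. We have $C\subset G.Y_{\chi'}$ for some
generic dominant $\chi'$. By the Bruhat decomposition, $u\in B.E^{w\chi'>0}$ for
some $w$ in the Weyl group. By the choice of $u$, the cocharacter $w\chi'$ is not
far. So its direction is within $2\kappa$ of $c$. It is then dominant, and
$w\chi'=\chi'$.

Apply Lemma~\ref{generic} with $M=T$, $\sigma=\chi'$ and $X=\{0\}$, so that
$Y(X)=Y_{\chi'}$. On a dense subset of $Y_{\chi'}$, condition \eqref{star} holds. By
\eqref{dmu}, this says that $\mu:E^{\chi'>0}\to(\uu^-)^*$ is a submersion there.
Hence $\dim Y_{\chi'}=m-d-\dim U_0$. As $Y_{\chi'}$ is $B$-stable, we obtain
$\dim C\leqslant m-d$. Property (P) gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\nu$ be the highest weight of $V$. The weights of $V$ are the points of $\nu+Q$
in the convex hull of the Weyl orbit of $\nu$. As $G$ is simple, the Weyl group acts
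irreducibly. By compactness, the hull therefore contains the ball of radius
$a\|\nu\|$ about $0$, for a constant $a>0$ depending only on $G$. So, for any given
$R$, the module $V\oplus V^*$ is $R$-wide for all but finitely many $V$.

We have $m=\dim V$ and $d=\dim V^T$. If $d=0$, apply Theorem~\ref{B}(a) and
Lemma~\ref{iso}. If $d>0$, all weights lie in $Q$, and we apply
Propositions~\ref{upper}, \ref{big} and \ref{small}.
\end{proof}

\begin{Rq}
Exceptions cannot be avoided in these statements. For $\mathrm{Sp}_{2n}$ acting on
$\C^{2n}$ we have $\NN=\{0\}$, so (P) fails. The adjoint module is an exception to
Theorem~\ref{C}(b), by \cite{Pr}. The rank hypothesis is also needed: by
Lemma~\ref{rk1}, the null fibre of $V\oplus V^*$ is Lagrangian for every module $V$
of binary forms of positive even degree.
\end{Rq}

\section*{Conclusion}

The null fibre is Lagrangian in the following cases:
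\begin{itemize}
\item $G$ is reductive and $E^{Z(G)^\circ}=0$;
\item $G$ is semisimple, $E^T=0$, and $E$ is $R$-wide for a constant $R$ depending
only on $G$;
\item $G$ is semisimple, $E^T=0$, and $E$ is a sum of at least $\dim G$ copies of one
symplectic module.
\end{itemize}
In each case Corollary~\ref{param} indexes its components by the connected pieces of
the strata of defect zero. For a simple group of rank at least $2$,
Theorem~\ref{C} decides equidimensionality for all but finitely many irreducible
modules.

We have not proved (P) for every module of the form $V\oplus V^*$, and we have not
listed the exceptions to Theorem~\ref{C}. By Theorem~\ref{red}, what remains of (P)
concerns semisimple groups and the modules not covered by Theorem~\ref{B}. The
non-Hermitian cases of the conjecture of \cite{Bu} are also outside the scope of
these theorems.

\end{document}
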